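\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Weyl}{\mathcal{W}}
\newcommand{\dc}[3]{{#1}\backslash{#2}/{#3}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\renewcommand{\labelenumii}{{\rm(\alph{enumii})}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{An Elementary Proof of Duckworth's Classification of Finite
Double Coset Collections in the Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
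Duckworth determined when a maximal rank reductive subgroup $X$ of a
classical group $G$ has finitely many orbits on a flag variety $G/P$.
We give a short proof, valid in every characteristic and organized by
one integer attached to $X$. Finiteness comes from an induction on
root strings and from Witt's theorem. Infiniteness comes from the
conjugacy of maximal tori. We use neither finite groups nor any
classification of spherical subgroups.
\end{abstract}

\section{Statement of results}

We work over an algebraically closed field $k$ of any characteristic.
Let $G$ be a classical group, $P$ a parabolic subgroup, and $X$ a
maximal rank reductive subgroup defined over $\Z$. The last condition
means that $X^\circ$ is generated by a maximal torus $T$ and the root
groups of a closed subsystem $\Psi$ of the root system $\Phi$ of $G$.
We call $X$ \emph{spherical} if it has finitely many orbits on $G/B$,
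where $B$ is a Borel subgroup.

We represent the types $A_n$, $B_n$, $C_n$, $D_n$ by $\GL_{n+1}$,
$\SO_{2n+1}$, $\Sp_{2n}$, $\SO_{2n}$, with $n\ge2$ in types $B$ and $C$
and $n\ge4$ in type $D$. Subgroups are named by their action on the
natural module $V$. Outside type $A$, a factor $\GL_a$, of Lie type
$A_{a-1}T_1$, acts on a dual pair of totally singular $a$-spaces.
Factors of rank zero are allowed, and $\GL_1=\SO_2$ in the orthogonal
groups. With the numbering of \cite{bourbaki}, $P_i$ is the parabolic
subgroup given by deleting node $i$, and $L_{i,j}$ is the Levi subgroup
given by deleting nodes $i$ and $j$. Everything is up to conjugacy.

\begin{table}[ht]
\caption{Subgroups of small width}\label{tab}
\[
\begin{array}{lll}
\hline
G & \text{I (spherical)} & \text{II}\\
\hline\hline
A_n & \GL_a\GL_b & \GL_a\GL_b\GL_c\\
B_n & \SO_{2a+1}\SO_{2b},\ \GL_n & \GL_a\SO_{2b+1}\\
C_n & \Sp_{2a}\Sp_{2b},\ \GL_1\Sp_{2a},\ \GL_n
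    & \Sp_{2a}\Sp_{2b}\Sp_{2c},\ \GL_1\Sp_{2a}\Sp_{2b},\ \GL_a\Sp_{2b}\\
D_n & \SO_{2a}\SO_{2b},\ \GL_n & \SO_{2a}\SO_{2b}\SO_{2c},\ \GL_a\SO_{2b}\\
\hline
\end{array}
\]
\end{table}

\begin{theorem}[Duckworth {\cite[Theorem 1]{D2}}]\label{main}
Let $G$ be simple of type $A_n$, $B_n$, $C_n$ or $D_n$, let $X$ be as
above, and let $P\ne G$. The collection $\dc XGP$ is finite exactly
when $X$ is spherical or we are in one of these cases:
\begin{enumerate}
\item $G=A_n$, and
  \begin{enumerate}
  \item $P\in\{P_1,P_n\}$, or
  \item $X=\GL_a\GL_b\GL_c$ and $P$ is maximal;
  \end{enumerate}
\item $G=B_n$, $X=\GL_a\SO_{2b+1}$ and $P\in\{P_1,P_n\}$;
\item $G=C_n$, and
  \begin{enumerate}
  \item $X$ is a product of symplectic groups and at most one factor
  $\GL_a$, and $P=P_1$, or
  \item $X\in\{\Sp_{2a}\Sp_{2b}\Sp_{2c},\ \GL_1\Sp_{2a}\Sp_{2b},\
  \GL_a\Sp_{2b}\}$ and $P=P_n$;
  \end{enumerate}
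\item $G=D_n$, and
  \begin{enumerate}
  \item $n=4$ and $(X,P)$ is $(L_{2,3},P_4)$ or $(L_{2,4},P_3)$, or
  \item $X\in\{\GL_a\SO_{2b},\ \GL_a\GL_b\}$ and $P=P_1$, or
  \item $X\in\{\SO_{2a}\SO_{2b}\SO_{2c},\ \GL_a\SO_{2b}\}$ and
  $P\in\{P_{n-1},P_n\}$.
  \end{enumerate}
\end{enumerate}
\end{theorem}

The list is explained by an integer $m$, the \emph{width} of $X$,
defined in Section~\ref{sec:prelim}. After one obstruction of type
$B_2$ is set aside, the picture is as follows. Width at most $2$ makes
$X$ spherical. Width $3$ forces $P$ to be one of the maximal parabolic
subgroups in the theorem. Larger width forces $G/P$ to be a projective
space or a quadric.

\section{History and preliminaries}\label{sec:prelim}

The proof in \cite{D2} has substantial inputs on both sides. For
finiteness it needs a factorization from \cite{LSS} and the sphericity
of the groups in column~I. The latter is due to Kr\"amer \cite{kramer}
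in characteristic zero and to Brundan \cite{brundan} and Lawther
\cite{lawther} in general; Knop and R\"ohrle \cite{KR} later deduced it
from Kr\"amer's list by deformation. For infiniteness it needs two
theorems of \cite{D1}. One is a dimension criterion, proved with
characters of finite groups of Lie type and a transfer between
characteristics. The other says that finiteness forces $X$ or a Levi
factor of $P$ to be spherical. Root subsystems must then be found for
each entry in a table of remaining cases. Part (i) of the theorem goes
back to \cite{GLMS}, and has recently been extended to double flag
varieties by Fresse and Nishiyama \cite{FN} using quivers.

None of these results is used below, but several ideas are borrowed.
Lemma~\ref{witt}, its application to maximal totally singular
subspaces, and the use of triality are from \cite{D2}. The notion of a
complement and the obstructions of types $A_2$, $B_2$ and $A_3$ are
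from \cite{D1,D2}. The statement of Proposition~\ref{spherical} is
essentially one implication of \cite[Theorem 1.2]{D1}, where it is read
off from the known spherical subgroups. We prove it directly, with a
variant of the Cayley transform familiar from symmetric subgroups.
Lemma~\ref{torus} is a special case of the dimension criterion, and our
proof is an elementary instance of Richardson's principle
\cite{richardson} on fixed points in orbits. The simplification lies in
these two proofs and in the width, which replaces the table of infinite
cases.

We assume only the basic theory of reductive groups and Witt's theorem.
Passing to $X^\circ$, to conjugates, or through a central isogeny does
not affect finiteness. So we take $X$ connected and $T\le X\cap P$, and
we may apply automorphisms of $\Phi$. We write the roots in the usual
orthonormal basis $e_i$ and denote the Weyl group by $\Weyl$.

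\paragraph{Blocks.}
Join two indices $i\ne j$ if $\Psi$ contains one of
$\pm e_i\pm e_j$, and call the connected components \emph{blocks}.
After changing signs along spanning trees, $\Psi$ contains $e_i-e_j$
whenever $i\ne j$ lie in one block. (In type $D$ this may interchange
nodes $n-1$ and $n$, which preserves the statement of the theorem.)
Since $\Psi$ is closed, it is of type $A$, $B$, $C$ or $D$ on each
block. This gives the familiar decompositions
\[
V=V_1\perp V_2\perp\cdots,\qquad X=X_1\times X_2\times\cdots,
\]
in which each $X_i$ is $\GL_a$, $\Sp(V_i)$ or $\SO(V_i)$. There is one
factor of positive rank for each block. In type $B$ exactly one factor
is odd orthogonal, and it may be $\SO_1$. In type $A$ the forms are
taken to be zero.

\paragraph{Complements.}
A \emph{complement} is a nonempty subset of $\Phi\setminus\Psi$ that is
the intersection of $\Phi$ with a linear subspace. It is a root system,
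and we name it by its type. Subsystems of type $B_2$ occur only in
types $B$ and $C$, where each consists of the roots supported on two
indices. Hence $X$ has no $B_2$-complement if and only if
\begin{itemize}
\item in type $B$, it has at most one factor besides the odd
orthogonal one;
\item in type $C$, it has at most one factor $\GL_a$.
\end{itemize}

\paragraph{Width.}
A \emph{transversal} is a set of vectors $\pm e_i$ with distinct
indices, no two of which differ by an element of $\Psi$. In type $A$
only the sign $+$ is allowed. The \emph{width} $m$ of $X$ is the
largest size of a transversal. The differences of a transversal of size
$d\ge2$ form an $A_{d-1}$-complement, and every $A_2$-complement arises
in this way. In particular, there is no $A_2$-complement if $m\le2$.

Outside type $A$, the block of a factor $\GL_a$ with $a\ge2$ can supply
two members $e_i,-e_j$ of a transversal, but not three. Any other block
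can supply just one. Different blocks do not interact, so
\begin{equation}\label{width}
m=\#\{\text{blocks}\}+\#\{\text{factors $\GL_a$ with $a\ge2$}\},
\end{equation}
where the second term is omitted in type $A$. Thus, among subgroups
with no $B_2$-complement, those with $m\le2$ form column~I of
Table~\ref{tab}, and those with $m\le3$ form columns I and~II together.

\section{Finiteness}\label{sec:finite}

We first treat width at most $2$, then reduce width $3$ to it, and
finally consider $1$-spaces. The first lemma is due to Brion
\cite{brion} and Vinberg \cite{vinberg}; see \cite[Corollary 2.6]{knop}
for arbitrary characteristic. We recall the short argument, which goes
back to Matsuki \cite{matsuki}.

\begin{lemma}\label{dense}
Let $G$ be connected reductive. If a connected closed subgroup has a
dense orbit on $G/B$, then it has finitely many orbits.
\end{lemma}

\begin{proof}
It suffices to find a dense orbit in every stable closed irreducible
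subvariety $Y$, and we use downward induction on $\dim Y$. If
$Y\ne G/B$, one of the $\mathbb P^1$-fibrations $\pi$ attached to the
simple roots satisfies $\pi^{-1}\pi Y\ne Y$. Then $\dim\pi Y=\dim Y$.
By induction $\pi^{-1}\pi Y$ has a dense orbit, and hence so does
$\pi Y$. Any orbit in $Y$ above that one has dimension $\dim Y$.
\end{proof}

\begin{prop}\label{spherical}
Let $G$ be connected reductive with all simple factors classical. If
$X$ has no complement of type $A_2$ or $B_2$, then $X$ is spherical.
In particular, the groups in column~{\rm I} are spherical.
\end{prop}

\begin{proof}
We find a dense orbit on $G/B$ by induction on $|\Phi|$. We may assume
$\Psi\ne\Phi$.

\emph{Step 1. There is a root $\gamma\notin\Psi$ such that}
\begin{equation}\label{star}
\beta\in\Phi,\quad \beta\ne-\gamma,\quad (\beta,\gamma)<0
\quad\Longrightarrow\quad
\beta\in\Psi\ \text{ or }\ s_\gamma\beta\in\Psi .
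\end{equation}
For any $\gamma\notin\Psi$ and any such $\beta$, the roots in their
span form a system of type $A_2$ or $B_2$, which meets $\Psi$ by
hypothesis. These roots are $\pm\gamma$, $\pm\beta$,
$\pm s_\gamma\beta$ and, in the case of $B_2$, a further pair
$\pm\gamma'$ orthogonal to $\gamma$. So we need only choose $\gamma$ so
that $\gamma'$ never lies in $\Psi$.

Work in a component of $\Phi$ not contained in $\Psi$. In types $A$ and
$D$ any $\gamma\notin\Psi$ will do. In types $B$ and $C$, if some $i$
and $j$ lie in different blocks, take $\gamma=e_i+e_j$; then
$\gamma'=e_i-e_j\notin\Psi$. If there is only one block, then $\Psi$
contains no multiple of any $e_j$. Take for $\gamma$ a root
proportional to $e_1$; then $\gamma'$ is proportional to some $e_j$.

\smallskip
Let $Q$ be the parabolic subgroup whose roots satisfy
$(\beta,\gamma)\ge0$, and let $M\supseteq T$ be its Levi factor. Let
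$o$ be the base point of $G/Q$, and put
\[
u=x_{-\gamma}(1),\qquad X'=uXu^{-1},
\]
where $x_\alpha(t)$ denotes the usual root element.

\emph{Step 2. The orbit $X'o$ is dense in $G/Q$.}
The tangent space $\mathfrak g/\mathfrak q$ at $o$ is spanned by the
Chevalley root vectors $v_\beta$ with $(\beta,\gamma)<0$. We show that
each is tangent to the orbit. For $\beta=-\gamma$, note that the orbit
contains the curve $uTu^{-1}o=\{x_{-\gamma}(t)o\mid t\ne1\}$.

For any other $\beta$, the $\gamma$-string through $\beta$ has at most
three roots. So it runs from $\beta$ to $s_\gamma\beta$, and $\beta$ is
its only member that is not a root of $Q$. Chevalley's formulas
\cite[\S4.3]{carter} give
\[
\Ad(u)v_\beta=v_\beta,\qquad
\Ad(u)v_{s_\gamma\beta}\equiv\pm v_\beta \pmod{\mathfrak q}.
\]
By \eqref{star}, one of the two left sides lies in the Lie algebra
of~$X'$.

\emph{Step 3. The stabilizer of $o$ in $X'$ has a dense orbit on the
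fibre of $G/B\to G/Q$ over $o$}, where we take $T\le B\le Q$. This
fibre is the flag variety of $M$.

Let $\beta\in\Psi$ be orthogonal to $\gamma$. If $\beta-\gamma$ were a
root, then \eqref{star} would put $\beta-\gamma$ or $\beta+\gamma$ in
$\Psi$, and closedness would give $\gamma\in\Psi$. Hence the root group
$U_\beta$ commutes with $u$. So does $(\ker\gamma)^\circ$. These
subgroups therefore generate a subgroup $H$ of $X'\cap M$.

Together with the central torus $\gamma^\vee(k^*)$ of $M$, the group
$H$ generates the maximal rank subgroup of $M$ with root system
$\Psi\cap\gamma^\perp$. A complement for this subgroup in $M$ is also a
complement for $X$ in $G$. By induction, $H$ has a dense orbit on the
flag variety of $M$.

Steps 2 and 3 give a dense $X'$-orbit on $G/B$, and Lemma~\ref{dense}
applies.
\end{proof}

In characteristic $2$, the bijective isogeny $\SO_{2n+1}\to\Sp_{2n}$
takes $\GL_a\SO_{2b+1}$ to $\GL_a\Sp_{2b}$ and $P_i$ to $P_i$. Case
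(ii) of the theorem then follows from case (iii). So for the rest of
this section we assume that the characteristic is not $2$ in type $B$.
Outside type $A$, the bilinear form on $V$ is now nondegenerate. Write
$\Cl(V_i)$ for the full isometry group of $V_i$, which is $\GL(V_i)$ in
type $A$. Witt's theorem \cite[Theorem 7.4]{taylor} says that any
isometry between subspaces of $V_i$ extends to an element of
$\Cl(V_i)$.

\begin{lemma}\label{witt}
Let $V=V_1\perp V_2$, with projections $\pi_1$ and $\pi_2$. The
$\Cl(V_2)$-orbit of a totally singular subspace $W$ is determined by
$\dim W$ and the flag $W\cap V_1\subseteq\pi_1W$.
\end{lemma}

\begin{proof}
If $W'$ has the same data, choose a linear bijection $f\colon W\to W'$
that fixes $W\cap V_1$ pointwise and satisfies $\pi_1f=\pi_1$. Then
$\pi_2w\mapsto\pi_2f(w)$ is a well-defined bijection
$\pi_2W\to\pi_2W'$. It is an isometry, because on $W$ and $W'$ the
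values of the forms on second components are the negatives of their
values on first components. An extension in $\Cl(V_2)$ sends each $w$
to $f(w)$.
\end{proof}

\begin{cor}\label{three}
Finiteness holds in cases {\rm(i)(b)}, {\rm(iii)(b)} and
{\rm(iv)(c)}, and in case {\rm(ii)} with $P=P_n$.
\end{cor}

\begin{proof}
Here $X$ lies in column~II, and by Proposition~\ref{spherical} we may
assume $m=3$. Then $X=X_1\times\Cl(V_2)^\circ$, where $V=V_1\perp V_2$
and the second factor has positive rank.

In type $B$ we have $X_1=\GL_a$, and we first enlarge $V_1$ and $V$ by
a nonsingular line, orthogonal to $V$, on which $X$ acts trivially.
Every maximal totally singular subspace of the old space is the
intersection with it of one of the new space. So it suffices to treat
the new space, which has even dimension.

In every case $X_1\le\Cl(V_1)^\circ$ now has width $2$ and no
$B_2$-complement, so it is spherical. It therefore has finitely many
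orbits on flags of totally singular subspaces of $V_1$. In type $A$
these include all the flags of Lemma~\ref{witt}. In the other types we
are considering subspaces with $W=W^\perp$, and then
\[
(\pi_1W)^\perp\cap V_1=W^\perp\cap V_1=W\cap V_1 .
\]
So the flag is determined by the totally singular subspace $W\cap V_1$.
Thus $X_1\times\Cl(V_2)$ has finitely many orbits on the subspaces $W$
in question, and $X$ has finite index in this group.
\end{proof}

\begin{lemma}\label{lines}
Finiteness holds in cases {\rm(i)(a)}, {\rm(iii)(a)}, {\rm(iv)(a)} and
{\rm(iv)(b)}, and in case {\rm(ii)} with $P=P_1$.
\end{lemma}

\begin{proof}
In type $A$, the torus $T$ already has finitely many orbits on
$\mathbb P(V)$ and $\mathbb P(V^*)$.

In the other types, define a quadratic function $q_i$ on the space
$V_i$ of each factor $X_i$. It is zero if $X_i$ is symplectic, the
quadratic form if $X_i$ is orthogonal, and the pairing
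$q_i(e+f)=\langle e,f\rangle$ if $X_i=\GL(E)$ acts on $E\oplus E^*$.
Each level set of $q_i$ is a finite union of $X_i$-orbits, by Witt's
theorem or by linear algebra.

In case (iii)(a) we may number the factors so that $q_i=0$ for $i>1$.
In cases (ii) and (iv)(b) there are two factors, and $q_2=-q_1$ on
singular vectors. Either way, the singular vectors with a given value
of $q_1$ form finitely many $X$-orbits. Every singular $1$-space is
spanned by a vector with $q_1\in\{0,1\}$, so $\dc XG{P_1}$ is finite.

Finally, a graph automorphism of $D_4$ takes each pair in (iv)(a) to
$(L_{2,4},P_1)$. This is an instance of (iv)(b), since
$L_{2,4}=\GL_2\GL_2$.
\end{proof}

\section{Infiniteness}\label{sec:infinite}

Choose a dominant vector $\lambda$ such that the roots of $P$ are those
with $(\alpha,\lambda)\ge0$. All the infinite cases come from one
inequality.

\begin{lemma}\label{torus}
Suppose that $\dc XGP$ is finite. Then for every complement $\Sigma$
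and every $\nu\in\Weyl\lambda$,
\[
\#\{\alpha\in\Sigma\mid(\alpha,\nu)<0\}\le\rank\Sigma .
\]
\end{lemma}

\begin{proof}
Conjugating $P$, we may assume that its roots are those with
$(\alpha,\nu)\ge0$. Let $S=(\bigcap_{\alpha\in\Sigma}\ker\alpha)^\circ$.
Then $C_G(S)$ has root system $\Sigma$, while $C_X(S)=T$. The torus $S$
fixes $Y=C_G(S)P/P$ pointwise, and the left side of the inequality is
$\dim Y$.

Let $x\in X$, and suppose that $y$ and $xy$ lie in $Y$. The tori $S$
and $x^{-1}Sx$ both lie in the stabilizer $X_y$. After multiplying $x$
on the right by an element of $X_y$, we may assume that they lie in one
maximal torus of $X_y$. Then $x^{-1}Sx\le C_X(S)=T$, so
$T\le C_X(x^{-1}Sx)=x^{-1}Tx$. Hence $x\in N_X(T)$.

It follows that each $X$-orbit meets $Y$ in finitely many $T$-orbits.
So $T$ has finitely many orbits on $Y$, and
$\dim Y\le\dim T/S=\rank\Sigma$.
\end{proof}

\begin{cor}\label{obstructions}
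Suppose that $\dc XGP$ is finite and $P\ne G$.
\begin{enumerate}
\item $X$ has no $B_2$-complement.
\item If $G=D_n$ and $P=P_1$, there are at most two blocks.
\item No $\nu\in\Weyl\lambda$ takes three distinct values on a
transversal, or the values $\xi,\xi,\eta,\eta$ with $\xi\ne\eta$ on
four members of a transversal.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Some $\nu$ is not orthogonal to the plane of the complement, and it
is then negative on at least three of the eight roots.

(ii) The roots supported on three indices $i,j,l$ from different blocks
form a complement of rank $3$, and $\nu=e_i$ is negative on four of
them.

(iii) The differences of the three members form a complement of rank
$2$, with $\nu$ negative on three roots. The differences of the four
members form one of rank $3$, with $\nu$ negative on four roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Finiteness is clear for spherical $X$, and Section~\ref{sec:finite}
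covers the other listed cases. Conversely, let $\dc XGP$ be finite.
Then $X$ has no $B_2$-complement. If $m\le2$ it is spherical by
Proposition~\ref{spherical}, so assume $m\ge3$.

In type $A$, the group $\Weyl$ permutes the coordinates of $\lambda$
arbitrarily. By Corollary~\ref{obstructions}(iii) they take only two
values, so $P$ is maximal. If $m=3$ we have (i)(b). If $m\ge4$, one of
the two values occurs only once, and we have (i)(a).

In the other types, any $d$ coordinates of $\lambda$, with any signs,
occur as the values of some $\nu\in\Weyl\lambda$ on a given transversal
of size $d$. The one exception is $d=n$ in type $D$, where the parity
of the number of sign changes is fixed. Let $\xi\ge\eta$ be the two
largest absolute values of coordinates of $\lambda$, and let $\zeta$ be
the smallest. The numbers $\xi,-\eta,\zeta$ cannot be distinct, so
$\eta=0$ or $\zeta=\xi$.

If $\eta=0$, then $P=P_1$. Parts (i) and (ii) of
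Corollary~\ref{obstructions}, with $m\ge3$, give case (ii), (iii)(a) or
(iv)(b).

If $\zeta=\xi$, then $P=P_n$, or possibly $P=P_{n-1}$ in type $D$. When
$m=3$, the group $X$ lies in column~II, which gives case (ii), (iii)(b)
or (iv)(c). When $m\ge4$, the forbidden values $\xi,\xi,-\xi,-\xi$
occur unless $G=D_4$ and the parity is wrong. In that event a
transversal uses all four indices, so each factor of $X$ is $\GL_1$ or
$\GL_2$. A factor $\GL_1$ would let us correct the parity by negating
its member of the transversal. Hence $X=\GL_2\GL_2$, which with our
choice of signs is $L_{2,4}$. The vector $(1,1,1,1)$ takes forbidden
values on the transversal $e_1,-e_2,e_3,-e_4$, so $P\ne P_4$. This
leaves $(L_{2,4},P_3)$ and its image under the interchange of nodes $3$
and $4$, which is case (iv)(a).
\end{proof}

\begin{remark}
The proof shows that the inequalities of Lemma~\ref{torus} are also
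sufficient for finiteness in the classical groups. It shows as well
that $m\ge3$ forces $P$ to be maximal, so column~I is the complete list
of spherical subgroups $X$ of the kind considered here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie,
Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem{brion} M.~Brion, Quelques propri\'et\'es des espaces
homog\`enes sph\'eriques, \emph{Manuscripta Math.} 55 (1986), 191--198.

\bibitem{brundan} J.~Brundan, Dense orbits and double cosets, in
\emph{Algebraic groups and their representations}, Kluwer, 1998,
259--274.

\bibitem{carter} R.~W.~Carter, \emph{Simple groups of Lie type}, Wiley,
1972.

\bibitem{D1} W.~E.~Duckworth, Infiniteness of double coset collections
in algebraic groups, arXiv:math/0305256.

\bibitem{D2} W.~E.~Duckworth, A classification of certain finite double
coset collections in the classical groups, arXiv:math/0309446.

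\bibitem{FN} L.~Fresse and K.~Nishiyama, Double flag varieties of Levi
type with a finite number of orbits, arXiv:2609.21092.

\bibitem{GLMS} R.~M.~Guralnick, M.~W.~Liebeck, D.~Macpherson and
G.~M.~Seitz, Modules for algebraic groups with finitely many orbits on
subspaces, \emph{J. Algebra} 196 (1997), 211--250.

\bibitem{knop} F.~Knop, On the set of orbits for a Borel subgroup,
\emph{Comment. Math. Helv.} 70 (1995), 285--309.

\bibitem{KR} F.~Knop and G.~R\"ohrle, Spherical subgroups in simple
algebraic groups, \emph{Compositio Math.} 151 (2015), 1288--1308.

\bibitem{kramer} M.~Kr\"amer, Sph\"arische Untergruppen in kompakten
zusammenh\"angenden Liegruppen, \emph{Compositio Math.} 38 (1979),
129--153.

\bibitem{lawther} R.~Lawther, Finiteness of double coset spaces,
\emph{Proc. London Math. Soc.} 79 (1999), 605--625.

\bibitem{LSS} M.~W.~Liebeck, J.~Saxl and G.~M.~Seitz, Factorizations of
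simple algebraic groups, \emph{Trans. Amer. Math. Soc.} 348 (1996),
799--822.

\bibitem{matsuki} T.~Matsuki, Orbits on flag manifolds, in
\emph{Proceedings of the International Congress of Mathematicians
(Kyoto, 1990)}, 807--813.

\bibitem{richardson} R.~W.~Richardson, On orbits of algebraic groups
and Lie groups, \emph{Bull. Austral. Math. Soc.} 25 (1982), 1--28.

\bibitem{taylor} D.~E.~Taylor, \emph{The geometry of the classical
groups}, Heldermann, Berlin, 1992.

\bibitem{vinberg} \`E.~B.~Vinberg, Complexity of actions of reductive
groups, \emph{Funct. Anal. Appl.} 20 (1986), 1--11.

\end{thebibliography}

\end{document}
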